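\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\X}{\mathfrak X}
\newcommand{\eps}{\varepsilon}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\nm}[2]{\|#1\|_{\ge #2}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{An infinite family of AS-free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A permutation group is AS-free if it preserves no nontrivial symmetric association scheme.
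Such a group is known to be $2$-homogeneous or almost simple, but only a few isolated examples that are not $2$-homogeneous have been recorded.
We show that there are infinitely many.
More precisely, for $q\ge16$ and $2\le k\le n/2-1$ we find all coherent configurations preserved by $\PSL_n(q)$ and a duality on flags of dimensions $k$ and $n-k$.
There are two, and only the trivial one is symmetric.
As a consequence we determine the AS-free parabolic actions of classical groups without triality for $q\ge16$.
\end{abstract}

\maketitle

\section{Introduction}

The orbitals of a permutation group always form a coherent configuration, but it can be hard to tell whether they can be merged into a nontrivial symmetric one.
For background see \cite{BI,BCN,ABC}.

In this paper \emph{association scheme} means symmetric coherent configuration.
The \emph{trivial} scheme has two classes, equality and inequality.
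A group $G$ \emph{preserves} a configuration if it preserves each class, that is, if the configuration is a fusion of the orbital configuration $\cK(G)$.
Following Alejandro, Bailey and Cameron \cite{ABC}, we call $G$ \emph{AS-free} if it preserves no nontrivial association scheme.

Every $2$-homogeneous group is AS-free, and the problem of finding the others goes back to \cite{ABC}.
It was shown there that they are primitive and either almost simple or of diagonal type, and the diagonal case was excluded in \cite{CE}.
The almost simple case was left open (see also \cite{ACS}).

For $n>2k\ge2$ let $\Omega(n,k,q)$ be the set of pairs $(U,W)$ of subspaces of $\mathbb F_q^n$ with $U\subseteq W$, $\dim U=k$ and $\dim W=n-k$.
The group $\operatorname{Aut}(\PSL_n(q))$ acts on this set, the standard duality acting by $(U,W)\mapsto(W^\perp,U^\perp)$.

\begin{theorem}\label{main}
Let $q\ge16$ be a prime power, $k\ge2$ and $n\ge2k+2$.
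Let $\PSL_n(q)\le G\le\operatorname{Aut}(\PSL_n(q))$ with $G\not\le\mathrm{P\Gamma L}_n(q)$, acting on $\Omega(n,k,q)$. Then
\begin{enumerate}
\item the only nontrivial coherent configuration preserved by $G$ is $\cK(G)$,
\item $\cK(G)$ is not symmetric.
\end{enumerate}
In particular $G$ is AS-free.
\end{theorem}

In \cite{CE} seven AS-free groups that are not $2$-homogeneous are listed:
$\PSL_3(3)$ and $\PSL_3(3).2$ of degree $234$, $M_{12}$ of degree $1320$, $J_1$ of degrees $1463$, $1540$ and $1596$, and $J_2$ of degree $1800$.
They come from the computations for small simple groups in \cite{FKM}.
We know of no earlier infinite family.

\begin{cor}
There are infinitely many AS-free groups that are not $2$-homogeneous.
Among them are groups of arbitrarily large rank, and (taking $n=6$, $k=2$) infinitely many of rank $13$.
\end{cor}

Fusions of flag configurations have been classified for generalized quadrangles in \cite{CMS}, where the rank is fixed.
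In Theorem~\ref{main} the rank is unbounded, and we argue spectrally.
We show that for every nontrivial orbital except the generic one, after symmetrizing, the second largest eigenvalue occurs only on the module afforded by the points of the projective space.
This property passes to unions of orbitals, and it forces every nontrivial fusion to contain one of three explicit idempotents.
The estimates rest on the central element $t_{w_0}^2$ of the Hecke algebra, which was used in \cite{Br,DMM} to find the eigenvalues of opposition graphs.

\begin{remark}
We do not classify all AS-free groups.
Linear groups over fields of order less than $16$, exceptional groups, and actions that are not parabolic are not treated.
The constant $16$ has not been optimized.
\end{remark}

Theorem~\ref{main} is what is needed to decide the question for parabolic actions of classical groups.

\begin{cor}
Let $G$ be an almost simple classical group over $\mathbb F_q$, $q\ge16$, acting primitively with parabolic point stabilizers.
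If the socle is $\mathrm{P\Omega}_8^+(q)$, assume that $G$ induces no triality.
Then $G$ is AS-free if and only if either
\begin{enumerate}
\item $G$ is $2$-transitive, or
\item $G$ is one of the groups in Theorem~\ref{main}.
\end{enumerate}
\end{cor}

\begin{proof}
The action corresponds to an orbit of $G$ on the nodes of the Dynkin diagram.
Suppose first that it is on the $k$-subspaces of a vector space, on one family of maximal singular subspaces of a hyperbolic quadric, or on the flags of the symplectic quadrangle.
Then $G$ preserves a distance-regular graph: a Grassmann graph, a half dual polar graph, or a generalized octagon of order $(q,1)$ \cite{BCN}.
This graph is complete only if $G$ is $2$-transitive.

Suppose next that the action is on all singular $k$-subspaces of a polar space.
By Witt's theorem the orbit of a pair $(S,T)$ under the isometry group is determined by $\dim(S\cap T)$ and $\dim(S\cap T^\perp)$.
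Both numbers are symmetric in $S,T$ and are preserved by $G$, so $G$ preserves an association scheme.
It is trivial only for Witt index $1$, where $G$ is $2$-transitive.

There remain the actions on $\Omega(n,k,q)$ of groups containing a duality.
If $k=1$ or $n=2k+1$ then $\cK(G)$ is a nontrivial association scheme (see the end of Section~\ref{notation}).
Otherwise Theorem~\ref{main} applies.
\end{proof}

\section{Notation}\label{notation}

Let $V=\mathbb F_q^n$.
A flag has \emph{type} $\mu=(\mu_1,\dots,\mu_r)$ if its successive quotients have dimensions $\mu_1,\dots,\mu_r$; zero parts are allowed.
We regard functions on flags of any type as functions on complete flags, with the inner product given by the uniform probability measure.
Write $e_\mu$ for the orthogonal projection onto the functions on flags of type $\mu$.

Flags $x,y$ of types $\mu,\nu$ have a common adapted basis.
Their \emph{position} is the matrix $c$ in which $c_{ij}$ counts the basis vectors that first appear at step $i$ of $x$ and at step $j$ of $y$.
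It has row sums $\mu$ and column sums $\nu$.
Let $M_c=e_\mu M_ce_\nu$ be the operator for which $(M_cf)(x)$ is the average of $f(y)$ over all $y$ such that $(x,y)$ has position $c$.
For complete flags the position is a permutation $w\in S_n$, and we write $t_w$ for this operator.
All these operators have norm at most $1$.
The matrix $c$ corresponds to a double coset $S_\mu wS_\nu$.
We have $M_c=e_\mu t_we_\nu$ for every $w$ in the double coset, and $M_c$ is a convex combination of these $t_w$.

The $t_w$ span the Hecke algebra $H_n$.
For a partition $\lambda$ of $n$ put
\[
 \lev(\lambda)=n-\lambda_1,\qquad
 \Delta(\lambda)=\binom n2-\sum_i\left(\binom{\lambda_i}2-(i-1)\lambda_i\right).
\]
We call $\lev(\lambda)$ the \emph{level} of $\lambda$.
We use the following standard facts \cite[Chapters 8 and 9]{GP}.
\begin{itemize}
\item[(H1)] We have $t_w^*=t_{w^{-1}}$, and $t_wt_{w'}=t_{ww'}$ if the lengths of $w$ and $w'$ add.
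\item[(H2)] The irreducible representations of $H_n$ are indexed by the partitions of $n$, and they restrict to $H_{m_1}\otimes\dots\otimes H_{m_r}$ by the Littlewood--Richardson rule.
In particular, if $\lambda^1\otimes\dots\otimes\lambda^r$ occurs in $\lambda$ then $\lambda^1+\dots+\lambda^r$ dominates $\lambda$.
\item[(H3)] If $w_0$ is the longest element of $S_n$, then $t_{w_0}^2$ acts on $\lambda$ as the scalar $q^{-\Delta(\lambda)}$ (Springer; see \cite[Theorem 9.2.2]{GP}).
\end{itemize}
The function $\Delta$ is decreasing in the dominance order.
It equals $0$ at level $0$, equals $n$ at level $1$, and is at least $2n-2$ at higher levels.

The space of functions on complete flags is the orthogonal sum of its parts of each level.
For $h\in H_n$ let $\nm hl$ be the operator norm of $h$ on the part of level at least $l$.
This norm is submultiplicative and invariant under adjoints.
Duality preserves levels and rotates position matrices through a half-turn.

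Level $0$ consists of the constants, and level $1$ has the following description.
Let $L$ be the space of functions on $V\setminus\{0\}$ that are invariant under scalars and sum to zero, with the counting inner product.
This is an irreducible $\GL(V)$-module.
For a subspace $S$ let $\xi(S)$ be the projection to $L$ of the indicator of $S\setminus\{0\}$, so that
\begin{equation}\label{xi}
 \ip{\xi(S)}{\xi(T)}=|S\cap T|-1-\frac{(|S|-1)(|T|-1)}{q^n-1}.
\end{equation}
The vectors of $L$ fixed by the stabilizer of a flag $(S_1,S_2,\dots)$ are spanned by the $\xi(S_i)$.
The functions of level $1$ on such flags are the sums of functions $\ip\phi{\xi(S_i)}$ with $\phi\in L$.
If proper nonzero subspaces $S,T$ have position $c$, then
\begin{equation}\label{cos}
 M_c:\ \frac{\ip\phi{\xi(T)}}{\|\xi(T)\|}\longmapsto
 \cos(S,T)\,\frac{\ip\phi{\xi(S)}}{\|\xi(S)\|},
 \qquad \cos(S,T)=\frac{\ip{\xi(S)}{\xi(T)}}{\|\xi(S)\|\,\|\xi(T)\|}.
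\end{equation}
By Schur orthogonality, $M_c$ therefore multiplies the norm of every function of $T$ of level $1$ by $|\cos(S,T)|$.

Finally let $\Omega=\Omega(n,k,q)$ and $d=n-2k$.
For $x=(U,W)$ and $y=(U',W')$ in $\Omega$ put
\[
 a=\dim(U\cap U'),\quad b=\operatorname{codim}(W+W'),\quad
 u=\dim(U\cap W'),\quad v=\dim(U'\cap W).
\]
The position of $(x,y)$ is
\begin{equation}\label{position}
 c=\begin{pmatrix}a&u-a&k-u\\ v-a&z&u-b\\ k-v&v-b&b\end{pmatrix},
 \qquad z=d+a+b-u-v,
\end{equation}
and we write $c=(a,b,u,v)$.
A quadruple occurs if and only if all these entries are nonnegative.
By the Bruhat decomposition the pairs in a given position form one orbit of $\PSL_n(q)$, and this orbit is preserved by $\mathrm{P\Gamma L}_n(q)$.
Duality sends $c$ to $\bar c=(b,a,v,u)$, and reversing the pair gives $c^T=(a,b,v,u)$.
So the orbitals of a group $G$ containing $\PSL_n(q)$ and a duality are the sets $\{c,\bar c\}$.
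Such an orbital fails to be symmetric exactly when $a\ne b$ and $u\ne v$.
This requires $k\ge2$ and $d\ge2$, and then $(1,0,2,1)$ is an example.
This proves Theorem~\ref{main}(2).

\section{Proof}

Throughout this section $q\ge16$.
We begin with norm estimates that hold in any dimension $n$.

\begin{lemma}\label{blocks}
Let $c=c^1+\dots+c^r$, where $c^i$ is a nonnegative integer matrix with entry sum $m_i$.
Suppose that for $i<j$ every nonzero entry of $c^i$ lies weakly above and weakly to the right of every nonzero entry of $c^j$.
Let $J$ be the set of $i$ for which $c^i$ has more than one nonzero entry, and let $m=\sum_{i\in J}m_i$. Then
\[
 \nm{M_c}1\le q^{(m-n)/2},\qquad
 \nm{M_c}2\le\max\Bigl(q^{1-n+m/2},\ \max_{i\in J}q^{m_i-n}\nm{M_{c^i}}2\Bigr).
\]
\end{lemma}

\begin{proof}
Let $w'$ be the longest element of $S_{m_1}\times\dots\times S_{m_r}$, and write $w_0=w'\pi$.
Take $x,y$ in position $c$ and split a common adapted basis into $r$ groups according to the $c^i$.
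Listing the groups in the order $1,\dots,r$, each sorted by rows, gives a complete flag through $x$.
Listing them in the order $r,\dots,1$, each sorted by columns, gives a complete flag through $y$.
These flags have position $(w_1,\dots,w_r)\pi$, with lengths adding, where $w_i$ can be any element of the double coset of $c^i$.
Averaging over the $w_i$ gives
\[
 M_c=e_\mu ht_\pi e_\nu,\qquad h=M_{c^1}\otimes\dots\otimes M_{c^r}.
\]
By (H1) and (H3), $t_\pi t_\pi^*=t_{w_0}^2t_{w'}^{-2}$.
On a constituent $\lambda^1\otimes\dots\otimes\lambda^r$ of $\lambda$ this acts as $q^{-\delta}$, where $\delta=\Delta(\lambda)-\sum_i\Delta(\lambda^i)$.
Hence the norm of $M_c$ on $\lambda$ is at most the maximum, over the constituents, of $q^{-\delta/2}$ times the norm of $h$ on the constituent.
For $i\notin J$ the operator $M_{c^i}$ is the projection onto level $0$, so we may assume $\lev(\lambda^i)=0$ for these $i$.

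By (H2), for each $i$,
\[
 \delta\ge\Delta\Bigl(\sum_j\lambda^j\Bigr)-\sum_j\Delta(\lambda^j)
 =\sum_{j<j'}\Bigl(m_jm_{j'}-\sum_l\lambda^j_l\lambda^{j'}_l\Bigr)
 \ge\lev(\lambda^i)(n-m_i).
\]
Suppose $\lev(\lambda)\ge1$.
If some $\lambda^i$ has positive level then $\delta\ge n-m$, and otherwise $\delta=\Delta(\lambda)\ge n$.
Suppose $\lev(\lambda)\ge2$.
If some $\lambda^i$ has level at least $2$, then $\delta\ge2(n-m_i)$ and $h$ has norm at most $\nm{M_{c^i}}2$ on the constituent.
Otherwise $\sum_i\Delta(\lambda^i)\le m$, so $\delta\ge2n-2-m$.
\end{proof}

\begin{cor}\label{grass}
Let $c=\mat hij{h'}$ with $h+h'\ge1$.
\begin{enumerate}
\item We have $\nm{M_c}l\le q^{-l(i+j)/2}$ for $l=1,2$.
\item If $hh'=0$ then $\nm{M_c}1\le q^{-h-h'-(i+j)/2}$.
\end{enumerate}
\end{cor}

\begin{proof}
Apply Lemma~\ref{blocks} to the upper right entry, the diagonal, and the lower left entry.
Either $m=h+h'\ge2$, or $m=0$ and $n\ge i+j+1$.
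In both cases we get (1).

For (2) we may assume by duality that $h'=0$.
If $ij=0$ then one of the two subspaces is $V$ and the norm is zero.
Otherwise Lemma~\ref{blocks} gives $\nm{M_c}2\le q^{1-h-i-j}\le q^{-h-(i+j)/2}$.
At level $1$ we use \eqref{xi} and \eqref{cos}:
\[
 \cos^2(S,T)=q^{-i-j}\frac{(q^i-1)(q^j-1)}{(q^{h+i}-1)(q^{h+j}-1)}\le q^{-2h-i-j}.\qedhere
\]
\end{proof}

Next we combine two such operators acting on overlapping parts of a flag.

\begin{lemma}\label{overlap}
Let $n=s+t+s'$.
Let $c,c'$ be $2\times2$ position matrices, where $c$ has column sums $(s,t)$ and $c'$ has row sums $(t,s')$.
Let $p,p'\in[0,1]$ satisfy $\nm{M_c}l^2\le p^l$ and $\nm{M_{c'}}l^2\le (p')^l$ for $l=1,2$.
Put $X=M_c\otimes e_{(s')}$ and $Y=e_{(s)}\otimes M_{c'}$. Then
\[
 \nm{XY}2^2\le q^{-2t}+\tfrac87q^{1-t}(p+p')+p^2+pp'+(p')^2.
\]
\end{lemma}

\begin{proof}
The image of $Y$ consists of functions on flags $S\subseteq W$ of type $(s,t,s')$.
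On these functions let $P_0,P_1,P_2$ be the central projections of $H_{s+t}$, acting inside $W$, onto the levels $0$, $1$ and $\ge2$.
Define $Q_0,Q_1,Q_2$ in the same way for $H_{t+s'}$ acting in $V/S$.
Thus $P_0$ and $Q_0$ project onto the functions of $W$ and of $S$, respectively.
We claim that
\begin{equation}\label{angles}
 \nm{P_0Q_0}2^2\le q^{-2t},\qquad
 \nm{P_1Q_0}2^2\le\tfrac87q^{1-t},\qquad
 \nm{P_0Q_1}2^2\le\tfrac87q^{1-t}.
\end{equation}
Let $g$ be a nonzero function of $S$ of level at least $2$; in particular $s\ge1$.
The first bound is Corollary~\ref{grass}(1).
The second is trivial if $t\le1$, so let $t\ge2$.
For a subspace $T$ of dimension $s+t-1$ let $g'(T)$ be the average of $g(S)$ over $S\subseteq T$.
Then $\|g'\|^2\le q^{2-2t}\|g\|^2$ by Corollary~\ref{grass}(1).
On the other hand, applying \eqref{cos} inside each $W$ and averaging over $W$ gives
\[
 \|g'\|^2\ge\frac{(q^s-1)(q^{s+t}-q^{s+t-1})}{(q^{s+t}-q^s)(q^{s+t-1}-1)}\|P_1g\|^2
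 \ge(1-q^{-1})^2q^{1-t}\|P_1g\|^2.
\]
Since $(1-q^{-1})^2\ge7/8$, the second bound follows.
The third follows from the second by duality and taking adjoints.

Now $X$ commutes with the $P_i$, so $\|Xg\|^2\le\sum_ip^i\|P_ig\|^2$ for every function $g$ on these flags.
By \eqref{angles},
\[
 \nm{XQ_0}2^2\le q^{-2t}+\tfrac87q^{1-t}p+p^2,\qquad
 \nm{XQ_1}2^2\le\tfrac87q^{1-t}+p.
\]
Similarly $Y$ commutes with the $Q_j$.
Decomposing a function according to its level in $V/S$ and applying the Cauchy--Schwarz inequality, we get
\[
 \nm{XY}2^2\le\nm{XQ_0}2^2+p'\nm{XQ_1}2^2+(p')^2.\qedhere
\]
\end{proof}

\begin{cor}\label{inward}
Let $\mu=(u,i+z+j,v)$ and $\tau=(u+i,z,v+j)$, where $u,v\ge1$.
Put $\alpha=q^{-i}$ and $\beta=q^{-j}$. Then
\[
 \nm{e_\mu e_\tau}2\le F(\alpha,\beta):=
 \begin{cases}
 \frac32(\alpha+\beta)&\text{if }z\ge1,\\[2pt]
 (\alpha^2+\frac87q\alpha\beta+\beta^2)^{1/2}&\text{if }z=0.
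 \end{cases}
\]
\end{cor}

\begin{proof}
We have $e_\mu e_\tau=XY$ as in Lemma~\ref{overlap}, with $c=\mat u0i{z+j}$, $c'=\mat zj0v$ and $t=z+j$.
By Corollary~\ref{grass}(1) we may take $p=\alpha$ and $p'=\beta$.
If $z\ge1$ then $q^{1-t}\le\beta$, so the squared norm is at most
$\alpha^2+\frac{15}7\alpha\beta+(\frac{15}7+q^{-2})\beta^2\le\frac94(\alpha+\beta)^2$.
If $z=0$ then $q^{-t}=\beta$, and $M_{c'}$ is the projection onto level $0$, so we may take $p'=0$ instead.
\end{proof}

From now on $k\ge2$ and $d=n-2k\ge2$. Put $\eps=q^{-d/2}\le1/q$.
We first describe the functions of level $1$ on $\Omega$.
If $x=(U,W)$ and $y=(U',W')$ have position $(a,b,u,v)$, then \eqref{xi} gives
\begin{align*}
 \ip{\xi(U)}{\xi(U')}&=q^a-\gamma,& \eps^2\ip{\xi(W)}{\xi(W')}&=q^b-\gamma,\\
 \ip{\xi(U)}{\xi(W')}&=q^u-\gamma',& \ip{\xi(W)}{\xi(U')}&=q^v-\gamma',
\end{align*}
where
\[
 \gamma=1+\frac{(q^k-1)^2}{q^n-1}<1+\eps^2,\qquad
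 \gamma<\gamma'=1+\frac{(q^k-1)(q^{n-k}-1)}{q^n-1}<2.
\]
Let $\zeta_\pm(x)=\xi(U)\pm\eps\xi(W)$. Then
\begin{align}
 \ip{\zeta_\pm(x)}{\zeta_\pm(y)}&=q^a+q^b\pm\eps(q^u+q^v)-2(\gamma\pm\eps\gamma'),\label{kernel}\\
 \ip{\zeta_-(x)}{\zeta_+(y)}&=q^a-q^b+\eps(q^u-q^v).\label{cross}
\end{align}
In particular $\zeta_+(x)\perp\zeta_-(x)$.
So the functions of level $1$ on $\Omega$ form the orthogonal sum of two irreducible modules
\[
 L_\pm=\{x\mapsto\ip\phi{\zeta_\pm(x)}:\phi\in L\}.
\]
By Schur orthogonality the matrix of the projection $E_\pm$ onto $L_\pm$ is a positive multiple of \eqref{kernel}.

For a position $c$ on $\Omega$ let
\[
 N_c=\tfrac14(M_c+M_{\bar c}+M_c^*+M_{\bar c}^*).
\]
The average of $\zeta_+(y)$ over the $y$ in position $c$ or $\bar c$ to $x$ is fixed by the stabilizer of $x$ in $\GL(V)$, so it is a combination of $\zeta_+(x)$ and $\zeta_-(x)$.
Since \eqref{cross} changes sign under duality, it is a multiple of $\zeta_+(x)$.
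Hence $N_c$ acts on $L_+$ as the scalar
\begin{equation}\label{omega}
 \omega(c)=\frac{q^a+q^b+\eps(q^u+q^v)-2(\gamma+\eps\gamma')}{2q^k(1+\eps)-2(\gamma+\eps\gamma')},
 \qquad\text{where}\quad\gamma+\eps\gamma'<(1+\eps)^2.
\end{equation}
Being self-adjoint and $\GL(V)$-invariant, $N_c$ also acts as a scalar on $L_-$.

Let $P$ and $Q$ be the projections onto the functions of $W$ and of $U$, respectively.
By \eqref{cos}, $P+Q$ acts on $L_\pm$ as $1\pm\sigma$, where
\begin{equation}\label{sigma}
 \sigma=\cos(U,W)=\eps\,\frac{q^k-\gamma'}{q^k-\gamma},\qquad 3\eps^2<\sigma<\eps.
\end{equation}
By Corollary~\ref{grass}(1), $\nm{PQ}2\le\eps^2$.
The nonzero eigenvalues of a sum of two projections differ from $1$ by at most the norm of their product.
Therefore
\begin{equation}\label{PQ}
 \text{at level}\ge2\text{ the eigenvalues of }P+Q\text{ lie in }\{0\}\cup[1-\eps^2,1+\eps^2].
\end{equation}

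\begin{prop}\label{gap}
Let $c$ be a position on $\Omega$ other than $(0,0,0,0)$ and $(k,k,k,k)$.
Then every eigenvalue of $N_c$ on the functions on $\Omega$ of level at least $2$ is less than $\omega(c)$.
\end{prop}

\begin{proof}
Neither $N_c$ nor $\omega(c)$ changes if we swap $a$ with $b$, or $u$ with $v$.
So we may assume
\[
 0\le b\le a\le v\le u\le k.
\]
It is enough to prove $\nm{M_c}2<\omega(c)$, and we do this unless $a=k$. Put
\[
 A=q^{a-k},\quad B=q^{b-k},\quad C=\eps q^{u-k},\quad D=\eps q^{v-k},\quad\Sigma=A+B+C+D.
\]

\emph{Case 1: $a=0$.}
Here $b=0$ and $u\ge1$, so \eqref{omega} gives
\[
 \omega(c)>\frac{\eps(q^u+q^v-4-2\eps)}{2q^k(1+\eps)}>\frac{\eps(q^u-4)}{2q^k(1+\eps)}>\frac C3.
\]
Apply Lemma~\ref{blocks} to \eqref{position}, grouping the entries as
\[
 \{c_{13}\},\quad\{c_{12},c_{23}\},\quad\{c_{22}\},\quad\{c_{21},c_{32}\},\quad\{c_{31}\}.
\]
This gives $\nm{M_c}2\le\max(q^{1-n+u+v},q^{2u-n})$.
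If $u>v$ this bound is $C^2\le C/q$.
If $u=v$ it is $qC^2$; but then $d\ge2u$, so $C\le q^{-k}\le q^{-2}$ and the bound is again at most $C/q$.

\emph{Case 2: $a=k$.}
Let $j=k-b\ge1$.
Then $M_c=e_{(k)}\otimes M_{c'}$, where $c'=\mat{d-j}jj{k-j}$ is a position of $d$-subspaces of $V/U$, and $N_c=\frac12(M_c+M_{\bar c})$.
Let $\theta$ be the eigenvalue of $M_{c'}$ on the functions of level $1$ on these subspaces, and let $\theta'<1$ be its largest eigenvalue on those of level at least $1$.
Then
\[
 M_c\le\theta'I+(1-\theta')Q,\qquad M_{\bar c}\le\theta'I+(1-\theta')P
\]
in the positive semidefinite order.
A function of level $1$ on $\Omega$ has level at most $1$ in each $V/U$ and in each $W$.
So on $L_+$ these inequalities become equalities when $\theta'$ is replaced by $\theta$, and $1-\omega(c)=\frac12(1-\theta)(1-\sigma)$.
By \eqref{PQ} it now suffices to show that
\begin{equation}\label{need}
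 (1-\theta)(1-\sigma)<(1-\theta')(1-\eps^2).
\end{equation}
If $j<\min(k,d)$, then \eqref{xi}, \eqref{cos} and Corollary~\ref{grass}(1) give
\[
 \theta>q^{-j}-q^{-d}-q^{-k}>q^{-2j}\ge\nm{M_{c'}}2.
\]
So $\theta'=\theta$, and \eqref{need} follows from \eqref{sigma}.
If $j=\min(k,d)$, then $|\theta|,|\theta'|\le q^{-\max(k,d)}\le\eps^2$ by Corollary~\ref{grass}(2).
The left side of \eqref{need} is then at most $1+\eps^2-\sigma$ and the right side is at least $1-2\eps^2$, so \eqref{sigma} applies again.

\emph{Case 3: $1\le a\le k-1$.}
Here $q^k\Sigma\ge q+1\ge17$, so by \eqref{omega}
\begin{equation}\label{lower}
 \omega(c)>\frac\Sigma{2(1+\eps)}-(1+\eps)q^{-k}
 \ge\frac8{17}\Sigma-\frac{17}{16}q^{-k}>\frac\Sigma3+q^{-k}.
\end{equation}
Let $c'$ be obtained from $c$ by replacing $c_{13}$ and $c_{31}$ by zero.
Apply Lemma~\ref{blocks} to the three parts $\{c_{13}\}$, $c'$, $\{c_{31}\}$.
Since $q^{1-n/2}\le q^{-k}$, we get
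\[
 \nm{M_c}2\le\max\bigl(q^{-k},\ q^{u+v-2k}\nm{M_{c'}}2\bigr).
\]
Now $c'$ is the position of flags $(U,W)$ and $(U',W')$ of types $\mu=(u,d,v)$ and $\nu=(v,d,u)$ in dimension $d+u+v$.
For these flags $U+U'\subseteq W\cap W'$ is a flag of type $\tau=(u+v-a,z,u+v-b)$.
Choosing this flag first, and then $U'$ and $W'$, shows that
\[
 M_{c'}=e_\mu(M_{c^1}\otimes e_{(z)}\otimes M_{c^2})e_\nu,\qquad
 c^1=\mat a{u-a}{v-a}0,\quad c^2=\mat0{u-b}{v-b}b.
\]
By Corollary~\ref{grass}(2) the middle factor differs from $e_\tau$ by an operator of norm at most $q^{-(u+v)/2}$. Hence
\[
 \nm{M_c}2\le R+q^{-k},\qquad R=q^{u+v-2k}\nm{e_\mu e_\tau e_\nu}2.
\]
By \eqref{lower} it remains to prove that $R\le\Sigma/3$.
Note that $B\le A\le1/q$ and $C\le1/q$.

Suppose first that $b=v$ and $u=k$, so that $A=B$.
The adjoint $(e_\nu e_\tau)(e_\tau e_\mu)$ has the form $XY$ of Lemma~\ref{overlap}, for the matrices $\mat a0{k-a}z$ and $\mat z0{k-a}a$.
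We may take $p=p'=A$, and $q^{-t}=q^{-z}=C^2/A$.
Since $q^{u+v-2k}=A$, we obtain
\[
 R^2\le C^4+\tfrac{16}7qA^2C^2+3A^4
 \le\tfrac1{256}C^2+\tfrac17AC+\tfrac3{256}A^2
 \le\tfrac19(2A+C)^2\le\tfrac19\Sigma^2.
\]

In all other cases put $g=u-v$. Then $b+g<k$, so $Bq^g\le1/q$.
Apply Corollary~\ref{inward} to both $e_\mu e_\tau$ and $e_\nu e_\tau$.
Since $F$ is homogeneous of degree $1$,
\[
 R\le q^{u+v-2k}F(q^{a-v},q^{b-u})\,F(q^{a-u},q^{b-v})=F(A,Bq^{-g})\,F(A,Bq^g).
\]
If $z\ge1$, this is at most $\frac32(A+B)\cdot\frac3q<\Sigma/3$.
If $z=0$ and $g\ge1$, the first factor is at most $A+B$ and the second is at most $(\frac2{q^2}+\frac8{7q})^{1/2}<\frac13$.
Finally, if $z=g=0$ then $C=D=\sqrt{AB}\ge B$, and
\[
 R\le A^2+\tfrac87qAB+B^2\le\tfrac1{16}(A+B)+\tfrac87B\le\tfrac13A+B\le\tfrac13\Sigma.\qedhere
\]
\end{proof}

We can now prove Theorem~\ref{main}(1).
Let $\X$ be a nontrivial coherent configuration preserved by $G$, and let $\cA$ be its adjacency algebra.
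We use two standard closure properties.
The algebra $\cA$ contains the spectral projections of each of its self-adjoint elements, and it contains the matrix obtained by applying any function to the entries of one of its elements (the Schur--Wielandt principle).

Since $\X$ is nontrivial, it has a class other than the diagonal that contains no pair in position $(0,0,0,0)$.
Let $Z$ be the adjacency matrix of this class.
The class is a union of orbitals of $G$, so $Z+Z^T$ is a positive combination of operators $N_c$ to which Proposition~\ref{gap} applies.
Its eigenvalue on $L_+$ therefore exceeds all its eigenvalues at level at least $2$.
So its top eigenspace on the orthogonal complement of the constants is $L_+$, $L_-$ or $L_+\oplus L_-$.
Thus $\cA$ contains one of $E_+$, $E_-$ and $E_++E_-$.

By \eqref{kernel} it follows that, for some $\eta\in[-\eps,\eps]$, the algebra $\cA$ contains the matrix with entries
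\[
 (2q^k-q^a-q^b)+\eta(2q^k-q^u-q^v).
\]
If $\max(a,b)=k$ then $u=v=k$, and the entry is less than $q^k$.
If $\max(a,b)<k$ then, since the second bracket lies between $0$ and the first, the entry is at least $2(1-\eps)(1-q^{-1})q^k>q^k$.
Hence the relation ``$U=U'$ or $W=W'$'' is a union of classes of $\X$.
Its adjacency matrix plus $I$ is a positive multiple of $P+Q$, so $P+Q\in\cA$.
By \eqref{sigma} and \eqref{PQ}, both $E_+$ and $E_-$ are spectral projections of $P+Q$, so both lie in $\cA$.
By \eqref{kernel} again, $q^a+q^b$ and $q^u+q^v$ are constant on each class of $\X$.
Therefore so are the unordered pairs $\{a,b\}$ and $\{u,v\}$.

It remains to separate the orbitals of $(a,b,u,v)$ and $(a,b,v,u)$ when $a\ne b$ and $u\ne v$.
The matrix $K$ with entries $q^{a+b}$ lies in $\cA$.
Let $\rho=(q^k-1)/(q^{n-k}-1)$.
For a uniformly random $k$-subspace $U''$ of $W$, the expected size of $U''\cap U'$ is $1+\rho(q^v-1)$.
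So the $(x,y)$ entry of $PK$ is $q^b(1-\rho+\rho q^v)$.
Dually, that of $QK$ is $q^a(1-\rho+\rho q^u)$.
Since $(P+Q)K\in\cA$, the quantity $q^{a+u}+q^{b+v}$ is constant on each class of $\X$.
Its values on the two orbitals in question differ by
\[
 (q^a-q^b)(q^u-q^v)\ne0.
\]
Hence every class of $\X$ is a single orbital of $G$, and $\X=\cK(G)$. \qed

\end{document}
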